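\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Free energy of the DNLS]{A short proof of the free energy formula for the focusing discrete nonlinear Schr\"odinger equation}
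\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, Kirkpatrick and Krishnan found a variational formula for the limiting free energy of the focusing discrete nonlinear Schr\"odinger equation on a torus with $N$ sites in dimension $d\ge3$. We give a short proof, based on log-concavity, that covers every nonlinearity $p>1$ and all values of the two parameters. The proof bounds the error from both sides. For $p\ge 1+4(d-2)/(3d)$ it gives the rate $O(N^{-2(d-2)/(3d)})$ stated by those authors. For smaller $p$ it shows that this rate is false, and that the error has exact order $N^{-(p-1)/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

The focusing discrete nonlinear Schr\"odinger (DNLS) equation
\[
\i\,\partial_t u=-\Delta u-|u|^{p-1}u
\]
models waves on a lattice that spread under the linear term and contract under the nonlinear one. Here $\Delta u_x=\sum_{x'\sim x}(u_{x'}-u_x)$, and the lattice is either $\dZ^d$ or the torus $\dT=(\dZ/n\dZ)^d$, which has $N=n^d$ sites. The flow conserves the mass $\norm{u}_2^2$ and the energy
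\begin{equation}\label{def:H}
\cH(u):=\norm{\nabla u}_2^2-\frac{2}{p+1}\norm{u}_{p+1}^{p+1},
\qquad \norm{\nabla u}_2^2:=\sum_{x\sim x'}|u_x-u_{x'}|^2,
\end{equation}
where the last sum counts each edge once. On the torus these two quantities give rise to invariant Gibbs measures. Dey, Kirkpatrick and Krishnan~\cite{DKK} introduced the following scaling, in which both terms of the energy can be of order $N$.

\begin{defn}[The model]
Fix $d\ge3$, $p>1$ and $\theta,\nu>0$. For $\psi\in\dC^{\dT}$ let
\[
H_{\nu,N}(\psi):=\norm{\nabla\psi}_2^2-\frac{2}{p+1}\Bigl(\frac{\nu}{N}\Bigr)^{(p-1)/2}\norm{\psi}_{p+1}^{p+1}.
\]
With $d\psi$ denoting Lebesgue measure on $\dC^\dT\cong\dR^{2N}$, the partition function is
\[
Z_N(\theta,\nu):=\int_{\norm{\psi}_2^2\le N}e^{-\theta H_{\nu,N}(\psi)}\,d\psi .
\]
\end{defn}

The main theorem of~\cite{DKK}, Theorem~2.3 there, identifies the limit of $N^{-1}\log Z_N$ and states a rate of convergence. The phase diagram of the model is then read off from this limit. The purpose of this article is to give a short proof of that theorem, and to correct its rate for small $p$.

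\section{Main Results}\label{sec:main}

The limit is built from two functions, one for each term of the energy.

\begin{defn}[Minimal energy]
For $a\ge0$, let $I(a):=\inf\{\cH(u):u\in\ell^2(\dZ^d),\ \norm{u}_2^2=a\}$.
\end{defn}

\begin{defn}[Free field energy]
Let $\lambda(w):=4\sum_{i=1}^d\sin^2(\pi w_i)$. For $y\ge0$ and $b>0$, let
\begin{equation}\label{def:W}
K(y):=\int_{[-1/2,1/2]^d}\log(y+\lambda(w))\,dw,\qquad W(b):=\sup_{y\ge0}\,\bigl(K(y)-yb\bigr).
\end{equation}
\end{defn}

\begin{rem}
Definition~2.2 of~\cite{DKK} prints $W$ as an infimum. The function evaluated in Section~4.2 of that paper, and used throughout it, is $K(y)-yb$ at the solution of $K'(y)=b$ when $b<K'(0)$, and $K(0)$ otherwise. Since $K$ is concave, this is~\eqref{def:W}.
\end{rem}

\subsection{Free energy limit}
Set
\begin{equation}\label{def:F}
G(a):=W(\theta(1-a))+\frac{\theta}{\nu}I(a\nu),\qquad
G_\star:=\min_{0\le a<1}G(a),\qquad
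F(\theta,\nu):=\log\frac{\pi}{\theta}-G_\star .
\end{equation}
We check in Section~\ref{sec:feconv} that $G$ is continuous and that the minimum is attained. In particular, $G_\star$ is also the infimum over $0<a<1$. Two exponents govern the error:
\[
\alpha:=\frac{p-1}{2},\qquad \beta:=\frac{\alpha}{\alpha+2/d}.
\]

\begin{thm}[Convergence of free energy]\label{thm:free}
Let $d\ge3$, $p>1$ and $\theta,\nu>0$. There are constants $c,C>0$ such that, for all large $n$,
\[
cN^{-\alpha}-C\,\frac{\log N}{N}\ \le\ \frac1N\log Z_N(\theta,\nu)-F(\theta,\nu)\ \le\ C\bigl(N^{-\alpha}+N^{-\beta}\log N\bigr).
\]
\end{thm}

\subsection{Rate of convergence}
Theorem~2.3 of~\cite{DKK} asserts, for all $p>1$, that
\begin{equation}\label{eq:DKKrate}
\Bigl|\frac1N\log Z_N(\theta,\nu)-F(\theta,\nu)\Bigr|=O\bigl(N^{-2(d-2)/(3d)}\bigr).
\end{equation}

\begin{cor}\label{cor:rate}
For all $d\ge3$ and $\theta,\nu>0$, the following hold.
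\begin{enumerate}[\upshape a)]
\item The bound~\eqref{eq:DKKrate} is true if and only if $p\ge1+4(d-2)/(3d)$.
\item If $1<p<3-4/d$, the left side of~\eqref{eq:DKKrate} has exact order $N^{-(p-1)/2}$.
\end{enumerate}
\end{cor}

Thus we prove the formula for $F$ in all cases, and the stated rate in all cases in which it is true. These include every $p\ge7/3$, and so the cubic equation, in every dimension $d\ge 3$. In the remaining cases, part~b) supplies the correct rate.

\section{Background, Literature Review and Heuristics}\label{sec:lit}

\subsection{Gibbs measures for the focusing equation}
The subject goes back to Lebowitz, Rose and Speer~\cite{LRS88}, who worked on the circle; see Tolomeo and Weber~\cite{TW} for the phase transition in that setting. On the lattice, Weinstein~\cite{WEI99} determined when $I(a)$ is negative, and Chatterjee and Kirkpatrick~\cite{CK12} computed the free energy in a scaling where the gradient term is negligible. Chatterjee~\cite{C14} studied the microcanonical ensemble. For the present model with $p>3$, Krishnan and Ray~\cite{KR} refined the argument of~\cite{DKK} and identified local limits by comparison with the spherical model of Berlin and Kac~\cite{BK52}.

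The formula~\eqref{def:F} and its interpretation are due to~\cite{DKK}: a soliton takes a fraction $a$ of the mass, and a Gaussian free field takes the rest. The proof there separates the two in space. It cuts the torus around the large values of $\psi$, slices the mass on each side into shells, and glues the free field back across the hole. This calls for boundary estimates, for concentration and maximum estimates for the free field, and for the construction of localized solitons on $\dZ^d$.

\subsection{Heuristics}
We separate the two parts by writing the field as its \emph{mean} plus a \emph{fluctuation}. Mass and gradient energy then split exactly in expectation, so there is no interface to control.

For the upper bound we confine, by a quadratic penalty, the few largest values and the few lowest Fourier modes of $\psi$. This makes the measure strongly log-concave. The fluctuation at each site is then of order one, so the nonlinear term is close to its value at the mean. For the lower bound we replace the nonlinear term by a tangent plane. The resulting partition function is log-concave in the allowed mass, and hence comparable to a Gaussian integral. The error $N^{-\alpha}$ in Theorem~\ref{thm:free} is the nonlinear energy per site of a fluctuation of order one.

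Several of the ingredients have precedents. Singling out the large values is the starting point of~\cite{CK12,C14,DKK}. Carlen, Fr\"ohlich, Lebowitz and Wang~\cite{CFLW} make a one-dimensional NLS Hamiltonian convex by adding a term in the low modes. Splitting a Gibbs measure into few pieces, each described by its mean, is a standard route to mean-field approximations~\cite{CD16,A19,E20}, and Lacker, Mukherjee and Yeung~\cite{LMY} obtain such approximations from log-concavity. Section~\ref{sec:soliton} uses discrete forms of the convexity inequality for gradients~\cite{LL} and of IMS localization~\cite{CFKS}, together with the exponential decay of minimizers away from a bounded set, which also appears in~\cite{C14,DKK}.

\subsection{Two inequalities for log-concave functions}
We use no result from the DNLS literature. The only theorems we quote are the following two, in which a log-concave function is allowed to vanish.

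\begin{thm}[Pr\'ekopa~\cite{P73}]\label{thm:P}
If $g:\dR^m\times\dR\to[0,\infty)$ is log-concave and integrable in its first variable, then $r\mapsto\int g(x,r)\,dx$ is log-concave.
\end{thm}

\begin{thm}[Brascamp and Lieb~{\cite[Theorem 5.1]{BL76}}]\label{thm:BL}
Let $Q$ be a positive definite quadratic form and $g$ a log-concave function on $\dR^m$. Let $X$ and $Y$ have densities proportional to $e^{-Q}g$ and $e^{-Q}$, respectively. Then $\E|L(X)-\E L(X)|^r\le\E|L(Y)|^r$ for every linear $L:\dR^m\to\dR$ and every $r\ge1$.
\end{thm}

\subsection{Notations}
The letters $c,C$ denote positive constants that depend only on $d,p,\theta,\nu$ and may change from line to line. We always take $n$ large in terms of these parameters. The measure $\sigma$ on $\dC^\dT$ is $\pi^{-N}d\psi$. Frequencies $k$ range over $\dZ^d\cap(-n/2,n/2]^d$, and $\widehat\psi_k$ is the coefficient of $\psi$ along the unit vector $N^{-1/2}e^{2\pi\i k\cdot x/n}$. This is an eigenvector of $-\Delta$ with eigenvalue $\lambda_k:=\lambda(k/n)$.

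\subsection{Organization of the Paper}
Sections~\ref{sec:GFF} and~\ref{sec:soliton} compare $K$ and $I$ with their analogues on the torus. Section~\ref{sec:feconv} contains the two bounds on the partition function, and Section~\ref{sec:pfs} deduces the main results. We end with a remark on dimension two and a question.

\section{Gaussian Free Field}\label{sec:GFF}

Since $\lambda_k\ge16|k|^2/n^2$ and $d\ge3$, comparing sums with integrals gives, for all $t>0$,
\begin{equation}\label{eq:spec}
\frac1N\sum_{k\ne0}\frac1{\lambda_k}\le C,\qquad
\frac1N\sum_ke^{-t\lambda_k}\le\bigl(n^{-1}+t^{-1/2}\bigr)^d\le C\bigl(N^{-1}+t^{-d/2}\bigr).
\end{equation}
For $y>0$, the partition function of the massive free field is
\begin{equation}\label{eq:gauss}
\int e^{-\norm{\nabla\psi}_2^2-y\norm{\psi}_2^2}\,d\sigma(\psi)=e^{-NK_N(y)},\qquad K_N(y):=\frac1N\sum_k\log(y+\lambda_k).
\end{equation}

\begin{lem}\label{lem:K}
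For all $y\ge1/N$, we have $0\le K(y)-K_N(y)\le CN^{-1}\log N$.
\end{lem}

\begin{proof}
Both $K(y)$ and $K_N(y)$ are averages of $\log(y+\lambda(w))$. In the first, each $w_i$ ranges over the interval $(-\frac12,\frac12]$. In the second, it ranges over the multiples of $1/n$ in that interval. We pass from one to the other by changing one coordinate at a time.

Fix $w_j$ for $j\ne i$. Put $s=y+4\sum_{j\ne i}\sin^2(\pi w_j)$, and define $\rho\in(0,1)$ by $(1-\rho)^2=s\rho$. Then
\[
y+\lambda(w)=\rho^{-1}\bigl|1-\rho e^{2\pi\i w_i}\bigr|^2 .
\]
The logarithm of this has average $-\log\rho$ over the interval, and $-\log\rho+\frac2n\log(1-\rho^n)$ over the grid. So the $i$th change lowers the average by $\frac2n\log\frac1{1-\rho^n}\ge0$.

The equation for $\rho$ gives $1-\rho\ge\frac12\min(1,\sqrt s)$. Hence $1-\rho\ge\frac12N^{-1/2}$, and $1-\rho\ge|w_j|$ for each $j\ne i$. Therefore
\[
\log\frac1{1-\rho^n}\le\rho^n\Bigl(1+\log\frac1{1-\rho^n}\Bigr)\le C\log N\prod_{j\ne i}e^{-n|w_j|/d}.
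\]
Each of the $d-1$ factors has average at most $C/n$, over the interval or over the grid. Each change thus costs at most $Cn^{-d}\log N$.
\end{proof}

\section{Soliton Solutions and Minimal Energy}\label{sec:soliton}

Let $I_n(a)$ be the minimum of $\cH(u)$ over $u\in\dC^\dT$ with $\norm{u}_2^2=a$. Convergence of the free energy needs only the $O(n^{-2})$ comparison between $I_n$ and $I$ in Step~3 below. Step~4 serves only to improve the rate.

\begin{lem}\label{lem:I}
For all $0\le a\le\nu$, we have $I(a)-CN^{-\alpha}\le I_n(a)\le I(a)\le0$.
\end{lem}

\begin{proof}
We may assume $a>0$. Spreading the mass evenly over larger and larger cubes shows that $I(a)\le0$.

\smallskip\emph{Step 1: folding.}
Given $u\in\ell^2(\dZ^d)$, define $\tilde u_x=(\sum_{z\in\dZ^d}|u_{x+nz}|^2)^{1/2}$ on $\dT$. Then $\norm{\tilde u}_2=\norm{u}_2$ and $\norm{\tilde u}_{p+1}\ge\norm{u}_{p+1}$, while $\norm{\nabla\tilde u}_2\le\norm{\nabla u}_2$ by the triangle inequality in $\ell^2$. Hence $I_n(a)\le I(a)$.

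\smallskip\emph{Step 2: cutting.}
Let $u$ attain $I_n(a)$. Replacing $u$ by $|u|$, we may assume $u\ge0$. There is a Lagrange multiplier $\omega$ with
\begin{equation}\label{eq:EL}
-\Delta u+\omega u=u^p .
\end{equation}
For $z\in\dT$ let $\Gamma_z=\{x:x_i=z_i\text{ for some }i\}$. We claim that if $\chi\ge0$ vanishes on $\Gamma_z$ and $\chi u\ne0$, then
\begin{equation}\label{eq:cut}
I(a)-I_n(a)\le\frac{a}{\norm{\chi u}_2^2}\sum_{x\sim x'}u_xu_{x'}(\chi_x-\chi_{x'})^2 .
\end{equation}
Scale $\chi$ so that $\norm{\chi u}_2^2=a$. Since $\chi u$ vanishes on $\Gamma_z$, it can be copied to a cube in $\dZ^d$ and extended by zero, with the same mass and energy. So $I(a)\le\cH(\chi u)$. By convexity of $s\mapsto s^{(p+1)/2}$ and then~\eqref{eq:EL},
\begin{align*}
\cH(\chi u)-\cH(u)&\le\norm{\nabla(\chi u)}_2^2-\norm{\nabla u}_2^2-\langle u^p,(\chi^2-1)u\rangle\\
&=\norm{\nabla(\chi u)}_2^2-\langle\nabla u,\nabla(\chi^2u)\rangle
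=\sum_{x\sim x'}u_xu_{x'}(\chi_x-\chi_{x'})^2 .
\end{align*}
The term with $\omega$ drops out because $\chi u$ and $u$ have equal mass. This proves~\eqref{eq:cut}.

\smallskip\emph{Step 3: the case $\alpha d\le2$.}
Take $\chi_x=\dist(x,\Gamma_z)$. The sum in~\eqref{eq:cut} is at most $da$. For each $x$, the average of $\chi_x^2$ over $z$ is at least $cn^2$, so some $z$ has $\norm{\chi u}_2^2\ge cn^2a$. Hence $I(a)-I_n(a)\le Cn^{-2}$, which is at most $CN^{-\alpha}$ when $\alpha d\le 2$.

\smallskip\emph{Step 4: the case $\alpha d>2$.}
Let $M=\norm{u}_\infty$. Pairing~\eqref{eq:EL} with $u$ and using $\cH(u)\le0$, we get
\begin{equation}\label{eq:omega}
\omega a=\tfrac{p-1}{p+1}\norm{u}_{p+1}^{p+1}-\cH(u)\ge\tfrac{p-1}{p+1}M^{p+1}>0 .
\end{equation}
Thus $(\Delta+M^{2\alpha})u\ge0$ by~\eqref{eq:EL}. As $e^{t\Delta}$ preserves positivity, $e^{t(\Delta+M^{2\alpha})}u$ is nondecreasing in $t$. Taking $t=M^{-2\alpha}$, and using Cauchy--Schwarz and~\eqref{eq:spec}, we find
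\[
M^2\le e^2\norm{e^{t\Delta}u}_\infty^2\le\frac{e^2a}{N}\sum_ke^{-2t\lambda_k}\le C\bigl(N^{-1}+M^{\alpha d}\bigr).
\]
Since $\alpha d>2$, either $M^2\le C/N$ or $M\ge c$. In the first case $I_n(a)\ge-M^{2\alpha}a\ge-CN^{-\alpha}$, which suffices because $I(a)\le0$.

In the second case,~\eqref{eq:omega} gives $\omega\ge2\delta$ for a constant $\delta>0$. The mass bound shows that $U=\{x:u_x^{p-1}>\delta\}$ has at most $C$ points. For $x\notin U$, equation~\eqref{eq:EL} gives
\[
u_x\le q\max_{x'\sim x}u_{x'},\qquad q:=\frac{2d}{2d+\delta}<1 .
\]
So $u$ attains its maximum in $U$, and by iteration $u_x\le Mq^{\dist(x,U)}$. Because $|U|\le C$, we can choose $z$, one coordinate at a time, with $\dist(\Gamma_z,U)\ge cn$. Let $\chi$ be the indicator of $\dT\setminus\Gamma_z$. Then $\norm{\chi u}_2^2\ge M^2$, and~\eqref{eq:cut} yields $I(a)-I_n(a)\le a\,dNq^{cn}\le CN^{-\alpha}$.
\end{proof}

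\section{Convergence of the Free Energy}\label{sec:feconv}

We first check that $G_\star$ is attained. The function $W$ is finite and convex on $(0,\infty)$, hence locally Lipschitz, and $W(b)\ge K(1/b)-1\to\infty$ as $b\downarrow0$. The function $I$ is locally Lipschitz on $[0,\infty)$, because the functions $a\mapsto\cH(\sqrt a\,u)$ with $\norm{u}_2=1$ are locally Lipschitz uniformly in $u$. So $G$ is continuous on $[0,1)$ and tends to infinity at $1$. We fix a minimizer $a_\star\in[0,1)$.

Replacing $\psi$ by $\psi/\sqrt\theta$ gives
\begin{equation}\label{eq:rescale}
Z_N(\theta,\nu)=\Bigl(\frac\pi\theta\Bigr)^N\cZ,\qquad \cZ:=\int_{\cB}e^{-\cE}\,d\sigma,\qquad\cB:=\{\psi:\norm{\psi}_2^2\le\theta N\},
\end{equation}
where
\[
\cE(\psi):=\norm{\nabla\psi}_2^2-f(\psi),\qquad f(\psi):=\frac{2\eps}{p+1}\norm{\psi}_{p+1}^{p+1},\qquad\eps:=\Bigl(\frac{\nu}{\theta N}\Bigr)^{\alpha}.
\]
Since $\cE(\psi)=\frac{\theta N}{\nu}\cH\bigl(\sqrt{\nu/(\theta N)}\,\psi\bigr)$, Lemma~\ref{lem:I} says that, for $0\le a\le1$,
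\begin{equation}\label{eq:minE}
\frac{\theta N}{\nu}I(a\nu)-CN^{1-\alpha}\le\min_{\norm{\psi}_2^2=a\theta N}\cE(\psi)\le\frac{\theta N}{\nu}I(a\nu).
\end{equation}

The function $f$ is $C^2$ on $\dC^\dT\cong\dR^{2N}$, and its second derivative in the direction $\xi$ satisfies
\begin{equation}\label{eq:hess}
\eps\sum_x|\psi_x|^{p-1}|\xi_x|^2\le\tfrac12f''(\psi)[\xi,\xi]\le p\eps\sum_x|\psi_x|^{p-1}|\xi_x|^2 .
\end{equation}
Taylor's formula with integral remainder then gives, for all $\varphi$ and $\xi$,
\begin{equation}\label{eq:taylor}
c\eps\norm{\xi}_{p+1}^{p+1}\le f(\varphi+\xi)-f(\varphi)-f'(\varphi)[\xi]\le C\eps\sum_x\bigl(|\varphi_x|^{p-1}|\xi_x|^2+|\xi_x|^{p+1}\bigr).
\end{equation}
For the left inequality, note that $|\varphi_x+s\xi_x|\ge|\xi_x|/8$ for all real $s$ outside an interval of length $1/4$.

\subsection{Upper Bound}\label{sec:ubd}

\begin{lem}\label{lem:UB}
We have $\log\cZ\le-NG_\star+C\bigl(N^{1-\alpha}+N^{1-\beta}\log N\bigr)$.
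\end{lem}

\begin{proof}
Set
\[
\ell=\lceil N^{1-\beta}\rceil,\qquad\eta=p(\nu/\ell)^\alpha,\qquad\Lambda=1+p\nu^\alpha,\qquad J=\{k:\lambda_k\le2\eta\}.
\]
By~\eqref{eq:spec} with $t=1/(2\eta)$, we have $|J|\le C(1+N\ell^{-\alpha d/2})\le C\ell$. The last inequality holds because $(1-\beta)\alpha d/2=\beta$, and it is the reason for our choice of $\beta$.

\smallskip\emph{Step 1: confinement.}
For a set $S$ of $\ell$ sites and a vector $v\in\dC^{\ell+|J|}$, define
\begin{gather*}
\cB_S=\bigl\{\psi\in\cB:|\psi_x|^2\le\theta N/\ell\text{ for all }x\notin S\bigr\},\qquad
A_S\psi=\bigl((\psi_x)_{x\in S},(\widehat\psi_k)_{k\in J}\bigr),\\
V(\psi)=\cE(\psi)+\Lambda\norm{A_S\psi-v}_2^2,\qquad\cZ_{S,v}=\int_{\cB_S}e^{-V}\,d\sigma .
\end{gather*}
Given $\psi\in\cB$, let $S$ consist of $\ell$ sites where $|\psi|$ is largest. Obtain $v$ by rounding the real and imaginary parts of the coordinates of $A_S\psi$ to the nearest integers. Then $\psi\in\cB_S$ and $V(\psi)\le\cE(\psi)+C\ell$. Every coordinate of $A_S\psi$ has modulus at most $\sqrt{\theta N}$, so at most $N^{C\ell}$ pairs $(S,v)$ arise. Therefore
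\begin{equation}\label{eq:union}
\log\cZ\le C\ell\log N+\sup_{S,v}\log\cZ_{S,v}.
\end{equation}
Fix $S$ and $v$. Let $\Psi$ be a random field with law $\cZ_{S,v}^{-1}e^{-V}\ind_{\cB_S}\,d\sigma$, and write
\[
\Psi=\varphi+\Phi,\qquad\varphi=\E\Psi .
\]

\emph{Step 2: the fluctuation is of order one.}
For $\psi\in\cB_S$, the quantity $p\eps|\psi_x|^{p-1}$ is at most $\Lambda$ on $S$ and at most $\eta$ off $S$. So~\eqref{eq:hess} gives
\[
\tfrac12V''(\psi)[\xi,\xi]\ge\sum_k\bigl(\lambda_k+\Lambda\ind_{k\in J}-\eta\bigr)|\widehat\xi_k|^2\ge|\widehat\xi_0|^2+\frac12\sum_{k\ne0}\lambda_k|\widehat\xi_k|^2=:Q(\xi),
\]
where we used $0\in J$, $\Lambda-\eta\ge1$, and $\eta\le\lambda_k/2$ for $k\notin J$. Thus $V-Q$ is convex on the convex set $\cB_S$, and Theorem~\ref{thm:BL} applies to $\Psi$. The Gaussian field with density proportional to $e^{-Q}$ has variance $N^{-1}(1+2\sum_{k\ne0}\lambda_k^{-1})\le C$ at each site, by~\eqref{eq:spec}. Treating real and imaginary parts separately, we obtain
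\begin{equation}\label{eq:moments}
\E|\Phi_x|^2+\E|\Phi_x|^{p+1}\le C\qquad\text{for all }x\in\dT .
\end{equation}
Since $\varphi\in\cB$, we have $\sum_x|\varphi_x|^{2\alpha}\le C(N+N^\alpha)$. This follows from H\"older's inequality if $\alpha\le1$, and from $\norm{\varphi}_{2\alpha}\le\norm{\varphi}_2$ otherwise. Taking expectations in~\eqref{eq:taylor} now yields
\begin{equation}\label{eq:gap}
\E f(\Psi)-f(\varphi)\le C\eps\sum_x\bigl(|\varphi_x|^{2\alpha}+1\bigr)\le C(N^{1-\alpha}+1).
\end{equation}

\emph{Step 3: Jensen's inequality.}
Write $\norm{\varphi}_2^2=a\theta N$ and $b=\theta(1-a)$. Because $\Phi$ is centered,
\[
0<\E\norm{\Phi}_2^2=\E\norm{\Psi}_2^2-\norm{\varphi}_2^2\le bN,\qquad
\E\norm{\nabla\Psi}_2^2-\E\norm{\nabla\Phi}_2^2=\norm{\nabla\varphi}_2^2 .
\]
In particular $a<1$. Let $y>0$. Translate~\eqref{eq:gauss} by $\varphi$, restrict the integral to $\cB_S$, and use $V\ge\cE$ and then Jensen's inequality:
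\begin{align*}
e^{-NK_N(y)}&\ge\cZ_{S,v}\,\E\exp\bigl(\cE(\Psi)-\norm{\nabla\Phi}_2^2-y\norm{\Phi}_2^2\bigr)\\
&\ge\cZ_{S,v}\exp\bigl(\norm{\nabla\varphi}_2^2-\E f(\Psi)-ybN\bigr).
\end{align*}
By~\eqref{eq:gap}, it follows that
\[
\log\cZ_{S,v}\le-\cE(\varphi)-N\bigl(K_N(y)-yb\bigr)+C(N^{1-\alpha}+1).
\]
Take $y=y_0+1/N$ with $y_0\ge0$. By Lemma~\ref{lem:K} and the monotonicity of $K$, we have $K_N(y)-yb\ge K(y_0)-y_0b-CN^{-1}\log N$. Optimizing over $y_0$ and applying~\eqref{eq:minE} gives
\[
\log\cZ_{S,v}\le-NG(a)+C(N^{1-\alpha}+\log N).
\]
As $G(a)\ge G_\star$, the lemma follows from~\eqref{eq:union}.
\end{proof}

\subsection{Lower Bound}\label{sec:lbd}

\begin{lem}\label{lem:LB}
We have $\log\cZ\ge-NG_\star+cN^{1-\alpha}-C\log N$.
\end{lem}

\begin{proof}
Let $b=\theta(1-a_\star)>0$. By~\eqref{eq:minE} there is $\varphi$ with $\norm{\varphi}_2^2=a_\star\theta N$ and $\cE(\varphi)\le\frac{\theta N}{\nu}I(a_\star\nu)$. Let $T(\psi)=f(\varphi)+f'(\varphi)[\psi-\varphi]$ be the tangent plane to $f$ at $\varphi$, and put
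\[
\Omega(r)=\int_{\norm{\psi}_2^2\le r}e^{-\norm{\nabla\psi}_2^2+T(\psi)}\,d\sigma(\psi).
\]
Since $T\le f$, we have $\cZ\ge\Omega(\theta N)$.

\smallskip\emph{Step 1: removing the mass constraint.}
The set $\{(\psi,r):\norm{\psi}_2^2\le r\}$ is convex, so $\log\Omega$ is concave on $(0,\infty)$ by Theorem~\ref{thm:P}. It is also nondecreasing. Hence there is $y_0\ge0$ with $\Omega(r)\le\Omega(\theta N)e^{y_0(r-\theta N)}$ for all $r>0$. With $y=y_0+1/N$, Fubini's theorem gives
\[
\int e^{-\norm{\nabla\psi}_2^2-y\norm{\psi}_2^2+T(\psi)}\,d\sigma(\psi)=\int_0^\infty ye^{-yr}\Omega(r)\,dr\le Ny\,e^{\theta-y\theta N}\,\Omega(\theta N).
\]
On the left, substitute $\psi=\varphi+\xi$. The terms of the exponent that are linear in $\xi$ can only increase the Gaussian integral. So the left side is at least $\exp(-\cE(\varphi)-y\norm{\varphi}_2^2-NK_N(y))$. Using $K_N(y)\le K(y)$ and $\log y\le y$, we get
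\begin{align}
\log\Omega(\theta N)&\ge-\cE(\varphi)-N\bigl(K(y)-y(b-1/N)\bigr)-\theta-\log N\notag\\
&\ge-\cE(\varphi)-NW(b-1/N)-\theta-\log N\ \ge\ -NG_\star-C\log N,\label{eq:Omega}
\end{align}
because $W$ is Lipschitz near $b$. This proves the lemma without the term $cN^{1-\alpha}$, which is needed only to show that the rate cannot be improved.

\smallskip\emph{Step 2: the gain from the fluctuation.}
The ball $\{\norm{\psi-\varphi}_2^2\le\tau N\}$ has $\sigma$-measure $(\tau N)^N/N!\le(e\tau)^N$, and $T\le f\le CN$ on $\cB$. By~\eqref{eq:Omega}, if $\tau>0$ is a small enough constant, this ball contributes at most half of $\Omega(\theta N)$. Outside the ball,~\eqref{eq:taylor} and H\"older's inequality give
\[
f(\psi)-T(\psi)\ge c\eps\norm{\psi-\varphi}_{p+1}^{p+1}\ge c\eps N\tau^{(p+1)/2}\ge cN^{1-\alpha}.
\]
Therefore $\cZ\ge\frac12e^{cN^{1-\alpha}}\Omega(\theta N)$, and~\eqref{eq:Omega} finishes the proof.
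\end{proof}

\section{Proofs of Main Theorems}\label{sec:pfs}

\subsection{Proof of Theorem~\ref{thm:free}}
By~\eqref{def:F} and~\eqref{eq:rescale}, $N^{-1}\log Z_N-F=N^{-1}\log\cZ+G_\star$. Now apply Lemmas~\ref{lem:UB} and~\ref{lem:LB}.\qed

\subsection{Proof of Corollary~\ref{cor:rate}}
The hypothesis of part~b) reads $\alpha+2/d<1$. It implies $\alpha<\beta<1$, so both bounds in Theorem~\ref{thm:free} are of order $N^{-\alpha}$. This proves b).

For a), let $\gamma=2(d-2)/(3d)$, so that $\gamma+2/d<1$. The condition on $p$ reads $\alpha\ge\gamma$. If it holds, then $\beta\ge\gamma/(\gamma+2/d)>\gamma$, and Theorem~\ref{thm:free} gives~\eqref{eq:DKKrate}. If $\alpha<\gamma$, then b) applies and~\eqref{eq:DKKrate} fails.\qed

\section{Discussion and Further Questions}\label{sec:disc}

\subsection{Dimension two}
The case $d=2$ is left open in~\cite[Section 10.3]{DKK}. We used $d\ge3$ in the proof of Theorem~\ref{thm:free} only for the first bound in~\eqref{eq:spec}, which enters only through~\eqref{eq:moments}. When $d=2$, that bound becomes $C\log N$, and the right sides of~\eqref{eq:moments} and~\eqref{eq:gap} acquire a factor $(\log N)^{(p+1)/2}$. So Theorem~\ref{thm:free} also holds for $d=2$, with the term $N^{-\alpha}$ in the upper bound multiplied by this factor.

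\subsection{The rate for large \texorpdfstring{$p$}{p}}
For $p\ge3-4/d$ the two bounds in Theorem~\ref{thm:free} do not match. The term $N^{-\beta}\log N$ comes from counting the pairs $(S,v)$, and we have not tried to optimize it. Can it always be replaced by $N^{-1}\log N$?

\end{document}
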